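\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref,microtype}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of finiteness in the twistless converse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Booker, Lee and Zubrilina showed that the Euler product and functional equation of a holomorphic newform of given level and even weight admit only finitely many solutions with coefficients $O(n^\sigma)$. We give a short, self-contained proof. A pigeonhole argument on finite binary words replaces the theorems of Cobham and Furstenberg, and a comparison of two Fredholm indices replaces the study of holomorphic families of Hecke eigenspaces.
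\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a level $N\in\N$ and an even weight $k\in\N$, and write $\chi_0$ for the trivial character modulo $N$. Denote by $\E(N,k)$ the collection of complex sequences $(f_n)_{n\ge1}$ with two properties:
\begin{itemize}
\item for $\Re(s)$ large, there is an absolutely convergent factorization
\begin{equation}\label{e:EP}
L_f(s)=\sum_{n\ge1}f_nn^{-s}=\prod_p\bigl(1-f_pp^{-s}+\chi_0(p)p^{-2s}\bigr)^{-1};
\end{equation}
\item the function $\Lambda_f(s)=N^{s/2}(2\pi)^{-s}\Gamma(s+\frac{k-1}2)L_f(s)$ has an entire continuation of finite order, and there is a sign $\epsilon_f=\pm1$ with
\begin{equation}\label{e:FE}
\Lambda_f(s)=\epsilon_f\Lambda_f(1-s).
\end{equation}
\end{itemize}
For $\sigma\in\R$, let $\E_\sigma(N,k)$ consist of the members with $f_n=O_f(n^\sigma)$.

Newforms on $\Gamma_0(N)$ give examples. A conjecture of Farmer, Koutsoliotas and Lemurell \cite{FKL} predicts that every member obeying the Atkin--Lehner conditions at the primes dividing $N$ is modular. For $N\le4$ this follows from Hecke's converse theorem \cite{Hecke}, while Weil's theorem \cite{Weil} reaches all levels at the price of assumptions on character twists. Conrey and Farmer \cite{CF} proposed using the Euler product in place of the twists, and Bettin et al.\ \cite{BBB} recast this as a linear problem involving Ramanujan sums. Li and Zhang \cite{LZ} recently dispensed with ramified twists over number fields with infinitely many units, but their method does not cover $\Q$. Over $\Q$, Booker, Lee and Zubrilina proved the following for arbitrary level \cite[Theorem~1.1]{BLZ}.

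\begin{theorem}\label{thm:main}
For all $N\in\N$, even $k\in\N$ and $\sigma\in\R$, the set $\E_\sigma(N,k)$ is finite.
\end{theorem}

To our knowledge theirs is the only previous proof, and the purpose of this note is to give a simpler one. Beyond basic algebra and analysis we use two textbook results, stated where they are needed: Hecke's translation of \eqref{e:FE} into a transformation law, and the stability of the Fredholm index.

\subsection*{Remarks}
\begin{itemize}
\item The combinatorial part of \cite[\S\S2.3--2.5]{BLZ} builds automata from a stabilized tower of vector spaces, applies the theorems of Cobham \cite{Cobham} and Furstenberg \cite{Furstenberg}, and constructs a unitriangular matrix of detecting rows. Here all of this is replaced by one counting argument (Lemma~\ref{lem:blocks}) and the choice of one integer (at the end of \S\ref{ss:two}).
\item The analytic part of \cite[\S3]{BLZ} derives functional equations for Ramanujan-sum twists, applies a punctured neighbourhood theorem, and continues the determinant of a Hecke operator to an entire function. None of these steps occurs here. We work on the closed span of a hypothetical sequence of solutions and compute the index of one operator in two norms.
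\item The definition of $\E(N,k)$ in \cite{BLZ} also prescribes $f_p^2$ for $p\mid N$. It is remarked there that this condition can be dropped, and we never use it.
\item We do not reprove the other results of \cite{BLZ}, namely the asymptotic count, modularity at small levels, and the exact criterion in their spanning theorem.
\end{itemize}

\subsection*{Attribution and LLM disclosure}
The overall plan is due to Booker, Lee and Zubrilina: prove a spanning theorem, use it to bound a function by its values higher in the upper half-plane, and finish with the irrationality of $\log p/\log q$. From their paper we also take Lemma~\ref{lem:maps}, the root count in Proposition~\ref{prop:initial}, the removal of auxiliary primes by injective traces over a finite field, the passage to differences, and the use of the maximum principle in Corollary~\ref{cor:lower}. All of these are proved below in the form needed. Lemma~\ref{lem:blocks} is a finite relative of Cobham's theorem. Its method, which finds local periods by pigeonhole and glues them in the manner of Fine and Wilf \cite{FW}, is adapted from Krebs's proof of that theorem \cite{Krebs}. This note was written by a language model, and its proofs have not been formalized.

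\subsection*{Paper outline}
After a word of motivation, \S\ref{ss:spanning} formulates the spanning theorem that we need. Its proof occupies \S\ref{s:spanning}, and \S\ref{s:main} deduces Theorem~\ref{thm:main} from it.

\subsection*{Guiding heuristic: counting zeros}
Imagine that the solutions filled out an algebraic curve. Each coefficient $f_p$ would be a function on the curve, of some degree $n_p$. The spanning theorem implies that a solution growing like $n^\nu$, with $\nu$ large, has $|f_p|\asymp p^\nu$ for each fixed prime $p>2\sqrt N$. Going to infinity along the curve would then force $n_p/n_q=\log p/\log q$, which is irrational. The actual proof constructs no curve. The dimension of a kernel plays the part of $n_p$, and the stability of the index plays the part of Rouch\'e's theorem.

\subsection{The spanning theorem}\label{ss:spanning}
We identify functions on $\Z/Q\Z$ with $Q$-periodic functions on $\Z$. For such a function $x$ and a divisor $m$ of $Q$, the \emph{trace} $\Tr_mx$ is the function on $\Z/(Q/m)\Z$ given by
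\[
\Tr_mx(j)=\sum_{b\bmod m}x(j+bQ/m).
\]
The following is a variant of \cite[Theorem~1.4(3)]{BLZ}.

\begin{theorem}[Spanning]\label{thm:spanning}
Let $0<\delta\le\frac12$, and let $p>1/\delta$ be prime. For some multiple $Q$ of $p$, the dual of $\C^{\Z/Q\Z}$ is spanned by the linear forms
\[
x\mapsto\Tr_mx(j)\quad(m\mid Q,\ 1\le j\le\delta Q/m)
\qquad\text{and}\qquad
x\mapsto\Tr_px(j)\quad(j\in\Z).
\]
\end{theorem}

In the application, the functional equation controls the first family of forms and the Hecke operator $T_p$ controls the second.

\section{Proof of Theorem~\ref{thm:spanning}}\label{s:spanning}

Fix $\delta$ and $p$ as in the theorem. We work modulo $2$. Given a finite set of primes $\cL$ and a positive integer $Q$ divisible by each of them, let $\W_\cL(Q)$ be the space of all $x\colon\Z/Q\Z\to\F_2$ satisfying
\begin{align}
\Tr_mx(j)&=0\qquad(m\mid Q,\ 1\le j\le\delta Q/m),\label{e:gap}\\
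\Tr_\ell x&=0\qquad(\ell\in\cL).\label{e:trace}
\end{align}
The case $m=1$ of \eqref{e:gap} says that $x(j)=0$ for $1\le j\le\delta Q$. Borrowing a term from \cite{BLZ}, we call $\cL$ \emph{vanishing} if $\W_\cL(Q)=0$ for some $Q$. The first proposition below supplies large vanishing sets, and the second shrinks them.

\begin{proposition}\label{prop:initial}
A finite set $\cL$ of odd primes with $\prod_{\ell\in\cL}(1-1/\ell)\le\delta$ is vanishing.
\end{proposition}

\begin{proposition}\label{prop:two}
A finite set of primes $\cL$ containing $p$ is vanishing as soon as $\cL\cup\{c_1\}$ and $\cL\cup\{c_2\}$ are vanishing for two distinct primes $c_1,c_2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:spanning}]
Since the sum of the reciprocals of the primes diverges, there is a finite set $\calP\ni p$ of odd primes with $\prod_{\ell\in\calP}(1-1/\ell)\le\delta/2$. Suppose that $\{p\}$ is not vanishing, and take a maximal non-vanishing set $\cL$ with $p\in\cL\subseteq\calP$. By Proposition~\ref{prop:initial}, $\cL$ omits at least two primes of $\calP$. Adjoining either one gives a vanishing set, which contradicts Proposition~\ref{prop:two}.

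Hence $\W_{\{p\}}(Q)=0$ for some $Q$. The integer matrix of the linear forms in the theorem then has an odd $Q\times Q$ minor, so it has rank $Q$ over $\C$.
\end{proof}

\subsection{Restrictions and traces}

\begin{lemma}\label{lem:maps}
Let $Q$ be divisible by the primes in $\cL$, and let $x\in\W_\cL(rQ)$. Then $\W_\cL(Q)$ contains $\Tr_rx$ and each of the restrictions $x_t(j)=x(rj-t)$, $0\le t<r$.
\end{lemma}

\begin{proof}
For $m\mid Q$ we have
\[
\Tr_m\Tr_rx=\Tr_{mr}x=\Tr_r\Tr_mx,\qquad \Tr_mx_t(j)=\Tr_mx(rj-t).
\]
These identities give \eqref{e:trace}. They also give \eqref{e:gap}, because $1\le j\le\delta Q/m$ implies both $1\le j\le\delta rQ/(mr)$ and $1\le rj-t\le\delta rQ/m$.
\end{proof}

Since $x$ is determined by its restrictions, $\W_\cL(Q)=0$ implies $\W_\cL(rQ)=0$ for every $r$.

\subsection{Proof of Proposition~\ref{prop:initial}}
Let $Q=\prod_{\ell\in\cL}\ell$ and $x\in\W_\cL(Q)$. By \eqref{e:gap}, the polynomial $\sum_{j=1}^Qx(j)X^{Q-j}$ has degree less than $(1-\delta)Q$. By \eqref{e:trace}, it is divisible by $X^{Q/\ell}-1$ for each $\ell\in\cL$, so it vanishes at every non-primitive $Q$th root of unity in $\overline{\F}_2$. As $Q$ is odd, there are $Q-\varphi(Q)\ge(1-\delta)Q$ of these. Thus $x=0$.\qed

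\subsection{Piecewise periodicity}
In the rest of this section, intervals of positions are intervals of integers. We say that $x$ has \emph{period $h\ge1$ on an interval} if $x(j+h)=x(j)$ whenever $j$ and $j+h$ both lie in it. The \emph{blocks of length $L$} of $x$ are the words obtained by reading $x$ along the intervals $(iL,(i+1)L]$, $i\in\Z$.

\begin{lemma}\label{lem:blocks}
Let $K\in\N$, and let $n_1,n_2$ be divisors of $Q$ with $2\le n_1/n_2\le K$ and $\gcd(n_1,n_2)\le K$. Suppose that a function $x$ on $\Z/Q\Z$ has at most $K$ distinct blocks of each of the lengths $L=Q/n_1$ and $L'=Q/n_2$. Then $(0,Q]$ can be partitioned into at most $4K^6+1$ intervals, on each of which $x$ has a period at most $L$.
\end{lemma}

\begin{proof}
For $0\le i<n_1$, let $w_i$ be the word read along $(iL,(i+2)L]$. Call $i$ \emph{good} if $w_i$ has a period at most $L/2$, and \emph{bad} otherwise.

We first count the bad indices. Write $iL=i'L'+u_i$ with $0\le u_i<L'$. Since $2L\le L'$, the word $w_i$ occurs at offset $u_i$ inside the word $w_i'$ read along $(i'L',(i'+2)L']$. The pair $(w_i,w_i')$ takes at most $K^4$ values; consider the bad indices sharing one value. A word that occurs at two offsets $u<u'$ of another word has period $u'-u$. So the distinct offsets of these indices are more than $L/2$ apart, and as they lie in $[0,KL)$, there are at most $2K$ of them. Finally, $u_i$ determines $i$ modulo $n_1/\gcd(n_1,n_2)$, so each offset comes from at most $K$ indices. In all, at most $2K^6$ indices are bad.

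Next, one period persists along any run of good indices beginning at $i_0$. Indeed, suppose that $i>i_0$, that $x$ has period $h\le L/2$ on $(i_0L,(i+1)L]$, and that $w_i$ has period $h'\le L/2$. For $j=(i+1)L+1,\dots,(i+2)L$ in turn, we have $j-h-h'>iL$, and therefore
\[
x(j)=x(j-h')=x(j-h'-h)=x(j-h).
\]
So the period $h$ extends to $(i_0L,(i+2)L]$.

Now cut $(0,Q]$ into the intervals $(iL,(i+1)L]$, and merge those belonging to each maximal run of good indices. On an interval with a bad index, $L$ is vacuously a period.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:two}}\label{ss:two}
Suppose that $\cL$ is not vanishing. We reach a contradiction in three steps.

\smallskip
\emph{Step 1: few blocks.}
Choose $B$ with $\W_{\cL\cup\{c_1\}}(B)=0$ and $\W_{\cL\cup\{c_2\}}(B)=0$. For $c\in\{c_1,c_2\}$ and $a\ge0$, the map $\Tr_c\colon\W_\cL(Bc^{a+1})\to\W_\cL(Bc^a)$ has kernel $\W_{\cL\cup\{c\}}(Bc^{a+1})=0$. Hence
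\[
\dim\W_\cL(Bc^a)\le\dim\W_\cL(B)\le B.
\]
Let $n=Bc^a$ and $x\in\W_\cL(nL)$ for some $L\in\N$. Form the $n\times L$ matrix whose rows are the successive blocks of length $L$ of $x$. Its columns lie in $\W_\cL(n)$ by Lemma~\ref{lem:maps}, so its rank over $\F_2$ is at most $B$. Thus $x$ has at most $2^B$ distinct blocks of length $L$.

\smallskip
\emph{Step 2: concentration near a finite set.}
For each $a\ge1$, put $n_2=Bc_2^a$, let $n_1$ be the least number of the form $Bc_1^b$ with $n_1\ge2n_2$, and put $Q=a!\,n_1n_2$. Pick a nonzero $x\in\W_\cL(Q)$. We suppress the dependence on $a$, and all limits refer to $a\to\infty$. Any fixed $m$ eventually divides $Q$.

We have $\gcd(n_1,n_2)=B$ and $n_1/n_2<2c_1$. By Step~1, Lemma~\ref{lem:blocks} applies with $K=\max(2^B,2c_1)$. It partitions $(0,Q]$ into $r=O(1)$ intervals, on which $x$ has periods $h_1,\dots,h_r\le Q/n_1$. Put
\[
H=h_1+\dots+h_r=o(Q),\qquad v=\Delta_{h_1}\cdots\Delta_{h_r}x,\qquad\text{where }\Delta_hx(j)=x(j+h)-x(j).
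\]
For large $a$ we have $v\ne0$. Otherwise $x$ would satisfy a monic linear recurrence of order $H$, and since $x(1)=\dots=x(H)=0$ once $H\le\delta Q$, it would vanish identically. Traces commute with shifts and $p\in\cL$, so
\begin{equation}\label{e:v}
\Tr_pv=0,\qquad \Tr_mv(j)=0\quad(m\mid Q,\ 1\le j\le\delta Q/m-H).
\end{equation}

The operators $\Delta_h$ commute, so $v(j)=0$ whenever $j$ and $j+H$ lie in the same interval of the partition. The nonempty set $\{j/Q:v(j)\ne0\}\subset\R/\Z$ is therefore covered by $O(1)$ arcs of length $o(1)$. After passing to a subsequence, these sets converge in the Hausdorff metric to a nonempty \emph{finite} set $E\subset\R/\Z$.

\smallskip
\emph{Step 3: a trace without cancellation.}
Fix $m\in\N$ such that multiplication by $m$ is injective on $E$. Given $\xi\in E$, choose positions $j$ with $v(j)\ne0$ and $j/Q\to\xi$. For $0<b<m$ the point $\xi+b/m$ is not in $E$, so $v(j+bQ/m)=0$ for large $a$. Thus $\Tr_mv(j)=v(j)\ne0$, and \eqref{e:v} shows that $m\ne p$. Moreover, if $m\xi$ lay in the open arc $(0,\delta)$, then the residue of $j$ modulo $Q/m$ would eventually lie between $1$ and $\delta Q/m-H$, again contrary to \eqref{e:v}. We have shown that
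\begin{equation}\label{e:injective}
m\text{ is injective on }E\quad\Longrightarrow\quad m\ne p\ \text{ and }\ mE\cap(0,\delta)=\emptyset.
\end{equation}

In particular $p$ is not injective on $E$, so two points of $E$ differ by an element of order $p$. One of them, say $\xi$, is irrational or has denominator divisible by $p$. Let $G\in\N$ annihilate all the rational points of the finite set $E-E$. Then every $m$ coprime to $G$ is injective on $E$. If $\xi$ is irrational, the points $m\xi$ with $m\equiv1\pmod G$ are dense, so one of them lies in $(0,\delta)$. If $\xi=u/s$ in lowest terms with $p\mid s$, the Chinese remainder theorem gives $m$ coprime to $G$ with $mu\equiv1\pmod s$, and then $m\xi=1/s\in(0,\delta)$. Both cases contradict \eqref{e:injective}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

We first place the solutions in a linear space carrying a family of norms $\|\cdot\|_\nu$. Next we deduce from the spanning theorem that $T_p-\lambda$ multiplies the norm by about $p^\nu$ on a subspace of finite codimension. Finally we play two primes against each other.

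\subsection{The space \texorpdfstring{$\calH_\epsilon$}{H}}
Let $\calA$ be the space of holomorphic functions on the upper half-plane of the form
\[
\phi(z)=\sum_{n\ge1}\phi_nn^{\frac{k-1}2}e^{2\pi inz}.
\]
We identify $\phi$ with the sequence $(\phi_n)$, so that $\E(N,k)\subset\calA$. The operators
\[
U_m\phi(z)=m^{-\frac{k+1}2}\sum_{b\bmod m}\phi\Bigl(\frac{z+b}m\Bigr),\qquad V_m\phi(z)=m^{\frac{k-1}2}\phi(mz)
\]
act on coefficients by $(U_m\phi)_n=\phi_{mn}$ and $(V_m\phi)_n=\phi_{n/m}$, the latter being $0$ unless $m\mid n$. The first formula below defines the Hecke operators, and the second follows by M\"obius inversion:
\begin{equation}\label{e:Hecke}
T_m=\sum_{ad=m}\chi_0(a)V_aU_d,\qquad U_m=\sum_{ad=m}\mu(a)\chi_0(a)V_aT_d.
\end{equation}
For $\epsilon=\pm1$, let $\calH_\epsilon$ be the space of $\phi\in\calA$ such that each of the functions $\psi=T_m\phi$, $m\ge1$, satisfies
\begin{equation}\label{e:Fricke}
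\psi\Bigl(-\frac1{Nz}\Bigr)=\epsilon\bigl(-i\sqrt Nz\bigr)^k\psi(z).
\end{equation}
These conditions are preserved by pointwise limits in $\calA$. Equation \eqref{e:Fricke} makes $\Im(z)^{k/2}|\psi(z)|$ invariant under $z\mapsto-1/(Nz)$.

\begin{lemma}\label{lem:Hecke}
Every $f\in\E(N,k)$ lies in $\calH_{\epsilon_f}$ and satisfies $T_mf=f_mf$ for all $m$. Distinct elements of $\E(N,k)$ are linearly independent.
\end{lemma}

\begin{proof}
The Euler product \eqref{e:EP} gives $f_1=1$ and the Hecke relations $f_mf_n=\sum_{a\mid(m,n)}\chi_0(a)f_{mn/a^2}$, which say that $T_mf=f_mf$. Linear independence follows, as for any simultaneous eigenvectors with distinct systems of eigenvalues.

By \eqref{e:FE} and the Phragm\'en--Lindel\"of principle, $\Lambda_f$ is bounded in vertical strips. Hecke's theorem \cite[Theorem~4.3.5]{Miyake} states that if $(f_n)$ has polynomial growth and $\Lambda_f$ is entire, is bounded in vertical strips and satisfies \eqref{e:FE}, then $f$ satisfies \eqref{e:Fricke} with $\epsilon=\epsilon_f$. The same then holds for its scalar multiples $T_mf$.
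\end{proof}

For $\phi\in\calA$, $y>0$ and $\nu\ge0$, put
\[
M_\phi(y)=\sup_{\Im(z)\ge y}\Im(z)^{k/2}|\phi(z)|,\qquad \|\phi\|_\nu=\sup_{0<y\le1}y^\nu M_\phi(y).
\]
The function $M_\phi$ is finite and non-increasing, and $\|\phi\|_\nu$ is non-increasing in $\nu$. A Cauchy sequence for $\|\cdot\|_\nu$ converges uniformly on each half-plane $\Im(z)\ge y$, so $\calA_\nu=\{\phi\in\calA:\|\phi\|_\nu<\infty\}$ is a Banach space. Since $T_m\phi(z)$ is a fixed linear combination of the values $\phi((az+b)/d)$ with $ad=m$, we have
\begin{equation}\label{e:upper}
M_{T_m\phi}(y)\ll_mM_\phi(y/m),\qquad\text{and hence}\qquad\|T_m\phi\|_\nu\ll_mm^\nu\|\phi\|_\nu.
\end{equation}
Here and below, implied constants are independent of $\phi$, $y$ and $\nu$ unless indicated otherwise.

\subsection{A lower bound for Hecke operators}
In this subsection we fix a sign $\epsilon$, a prime $p>2\sqrt N$ and a number $\lambda\in\C$, and we write $S=T_p-\lambda$.

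\begin{proposition}\label{prop:height}
There are $C\ge1$ and $y_0\in(0,1/p]$ such that
\begin{equation}\label{e:height}
M_\phi(y)\le C\bigl(M_\phi(2y)+M_{S\phi}(py)\bigr)\qquad(\phi\in\calH_\epsilon,\ 0<y\le y_0).
\end{equation}
\end{proposition}

\begin{proof}
Take $Q$ from Theorem~\ref{thm:spanning} with $\delta=1/(2\sqrt N)$, and put $y_0=\delta/(2Q)$. For $0<y\le2y_0$ and $0\le\theta<1$, consider the function $x(j)=\phi\bigl(\frac{j-\theta}Q+iy\bigr)$ on $\Z/Q\Z$. For $m\mid Q$,
\[
\Tr_mx(j)=m^{\frac{k+1}2}U_m\phi(z),\qquad\text{where }z=\frac{m(j-\theta)}Q+imy.
\]

Suppose first that $1\le j\le\delta Q/m$. The real and imaginary parts of $z$ then lie in $(0,\delta]$, so $N|z|^2\le\frac12$. If $ad=m$, the point $-1/(Naz)$ has imaginary part $dy/(N|z|^2)\ge2dy$. Applying \eqref{e:Fricke} to $T_d\phi$ at $az$, and then \eqref{e:upper}, we get
\[
y^{k/2}|T_d\phi(az)|\le M_{T_d\phi}(2dy)\ll M_\phi(2y).
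\]
The second formula in \eqref{e:Hecke} now gives $y^{k/2}|\Tr_mx(j)|\ll M_\phi(2y)$.

Suppose next that $m=p$ and $j$ is arbitrary. Then $\Im(z)=py\ge2y$, and the identity $U_p=S+\lambda-\chi_0(p)V_p$ gives $y^{k/2}|\Tr_px(j)|\ll M_{S\phi}(py)+M_\phi(2y)$.

By Theorem~\ref{thm:spanning}, each value of $x$ is a fixed linear combination of the traces just estimated. The estimates are uniform in $\theta$, so for some $C\ge1$,
\[
y^{k/2}|\phi(t+iy)|\le C\bigl(M_\phi(2y)+M_{S\phi}(py)\bigr)\qquad(t\in\R,\ 0<y\le2y_0).
\]
The right side is non-increasing in $y$. For $y\le y_0$ it therefore bounds $\Im(z)^{k/2}|\phi(z)|$ whenever $y\le\Im(z)\le2y$, and it does so trivially when $\Im(z)\ge2y$.
\end{proof}

\begin{corollary}\label{cor:lower}
With $C$ as in Proposition~\ref{prop:height}, the following hold.
\begin{enumerate}
\item The space $\{\phi\in\calH_\epsilon:S\phi=0\}$ is finite dimensional.
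\item For each $\nu$ with $2^\nu\ge2C$, there is $R\in\N$ such that $\|S\phi\|_\nu\ge\frac{p^\nu}{2C}\|\phi\|_\nu$ for all $\phi\in\calH_\epsilon\cap\calA_\nu$ with $\phi_1=\dots=\phi_R=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\phi\in\calH_\epsilon$ have $\phi_1=\dots=\phi_R=0$. Apply the maximum principle to $e^{-2\pi iRz}\phi(z)$, viewed as a function of $e^{2\pi iz}$. It gives $\sup_t|\phi(t+iy)|\le e^{-\pi Ry}\sup_t|\phi(t+iy/2)|$ for all $y>0$, whence
\begin{equation}\label{e:Schwarz}
M_\phi(y_0)\le\eta M_\phi(y_0/2),\qquad\text{where }\eta=2^{k/2}e^{-\pi Ry_0}.
\end{equation}

(1) Choose $R$ so that $C\eta<1$. If $S\phi=0$, then \eqref{e:height} and \eqref{e:Schwarz} give $M_\phi(y_0/2)\le C\eta M_\phi(y_0/2)$, so $\phi=0$. The dimension is therefore at most $R$.

(2) Choose $R$ so that $\eta\le\frac12(y_0/2)^\nu$. For $y_0\le y\le1$, \eqref{e:Schwarz} gives $y^\nu M_\phi(y)\le\frac12\|\phi\|_\nu$. For $y\le y_0$, \eqref{e:height} gives $y^\nu M_\phi(y)\le C2^{-\nu}\|\phi\|_\nu+Cp^{-\nu}\|S\phi\|_\nu$. Together these show that $\|\phi\|_\nu\le\frac12\|\phi\|_\nu+Cp^{-\nu}\|S\phi\|_\nu$.
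\end{proof}

\subsection{Finiteness}
We use the following standard fact \cite[\S19.1]{Hormander}. On the set of bounded operators of a Banach space that have closed range and finite-dimensional kernel, the index $\dim\ker-\dim\coker\in\Z\cup\{-\infty\}$ is locally constant for the operator norm.

\begin{lemma}\label{lem:Rouche}
Let $A$ and $A'$ be bounded operators on a Banach space. Suppose that $\|A'\|<\kappa$, and that $\|A\phi\|\ge\kappa\|\phi\|$ on a closed subspace of finite codimension. If $A$ and $A+A'$ have dense range, then both are surjective and their kernels have the same finite dimension.
\end{lemma}

\begin{proof}
For $0\le t\le1$, the operator $A+tA'$ is bounded below on the given subspace, so it has closed range and finite-dimensional kernel. Its index is thus independent of $t$. At $t=0$ and $t=1$ the range is closed and dense, so the cokernel is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
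We may assume that $\sigma\ge0$. Suppose that $\E_\sigma(N,k)$ is infinite.

\smallskip
\emph{Step 1: a convergent sequence.}
For $f\in\E_\sigma(N,k)$ and a prime $\ell$, write $\sum_{j\ge0}f_{\ell^j}X^j=(1-\alpha X)^{-1}(1-\beta X)^{-1}$. The series converges for $|X|<\ell^{-\sigma}$, so $|\alpha|,|\beta|\le\ell^\sigma$ and $|f_{\ell^j}|\le(j+1)\ell^{j\sigma}$. By multiplicativity, $|f_n|\le n^{\sigma+1}$, uniformly in $f$. A diagonal argument now yields distinct $f^{(1)},f^{(2)},\ldots\in\E_\sigma(N,k)$, all with the same sign $\epsilon$, converging coefficientwise to some $g\in\calA$ with $g_1=1$. Since $\|n^{(k-1)/2}e^{2\pi inz}\|_\nu\ll_\nu n^{-\nu-1/2}$, dominated convergence shows that $f^{(i)}\to g$ in $\calA_\nu$ for every $\nu\ge\sigma+2$.

Fix distinct primes $p,q>2\sqrt N$, and put $S_\ell=T_\ell-g_\ell$ for $\ell\in\{p,q\}$. Then
\[
S_\ell f^{(i)}=\bigl(f^{(i)}_\ell-g_\ell\bigr)f^{(i)},\qquad S_\ell g=0.
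\]
By Lemma~\ref{lem:Hecke} and Corollary~\ref{cor:lower}(1), only finitely many $f^{(i)}$ are killed by $S_p$ or $S_q$. We discard them.

\smallskip
\emph{Step 2: two positive integers.}
For $\nu\ge\sigma+2$, let $X_\nu$ be the closed linear span of the $f^{(i)}$ in $\calA_\nu$. These spaces increase with $\nu$, contain $g$, lie in $\calH_\epsilon$, and are stable under $S_p$ and $S_q$. An operator on $X_\nu$ that multiplies each $f^{(i)}$ by a nonzero scalar has dense range. This applies to all powers of $S_p$ and $S_q$.

Let $\nu$ be large enough for Corollary~\ref{cor:lower}(2) to apply to both $S_p$ and $S_q$. For $\ell\in\{p,q\}$ and $a\in\N$ we then have
\begin{equation}\label{e:powers}
\begin{aligned}
\|S_\ell^a\phi\|_\nu&\ll_a\ell^{a\nu}\|\phi\|_\nu&&\text{on }X_\nu,\\
\|S_\ell^a\phi\|_\nu&\gg_a\ell^{a\nu}\|\phi\|_\nu&&\text{on a closed subspace of finite codimension in }X_\nu,
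\end{aligned}
\end{equation}
with constants independent of $\nu$. The first bound comes from \eqref{e:upper}. The second holds on the subspace where the first $R$ coefficients of each of $\phi,S_\ell\phi,\dots,S_\ell^{a-1}\phi$ vanish.

By Lemma~\ref{lem:Rouche} with $A'=0$, the operator $S_\ell$ is surjective on $X_\nu$. Its kernel contains $g$, increases with $\nu$, and has bounded dimension by Corollary~\ref{cor:lower}(1). So for $\nu\ge\nu_0$, say, this dimension is a constant $n_\ell\ge1$. Surjectivity then gives
\[
\dim\ker(S_\ell^a|X_\nu)=an_\ell\qquad(\ell\in\{p,q\},\ a\in\N,\ \nu\ge\nu_0).
\]

\smallskip
\emph{Step 3: one operator in two norms.}
The number $\log p/\log q$ is irrational. After exchanging $p$ and $q$ if necessary, we can therefore find $a,b\in\N$ with $n_p/n_q<b/a<\log p/\log q$, that is,
\[
an_p<bn_q\qquad\text{and}\qquad q^b<p^a.
\]
Consider $D=S_p^a+tS_q^b$ with $t>0$. For all but countably many $t$, it multiplies every $f^{(i)}$ by a nonzero scalar, and so has dense range on every $X_\nu$. Fix such a $t$, so large that Lemma~\ref{lem:Rouche} applies on $X_{\nu_0}$ with $A=tS_q^b$ and $A'=S_p^a$; this is possible by \eqref{e:powers}. Then
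\[
\dim\ker(D|X_{\nu_0})=bn_q.
\]
Now keep $t$ fixed and let $\nu$ grow. Since $tq^{b\nu}/p^{a\nu}\to0$, the bounds \eqref{e:powers} show that for large $\nu$ the lemma applies on $X_\nu$ with $A=S_p^a$ and $A'=tS_q^b$. Then
\[
\dim\ker(D|X_\nu)=an_p<bn_q.
\]
This is impossible, because $X_{\nu_0}\subseteq X_\nu$.
\end{proof}

\end{document}
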